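\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\medskip\noindent\textbf{Remark.}\rm}{\smallskip}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title[Optimal estimates of solutions]{Optimal pointwise estimates for semilinear elliptic inequalities with a general nonlinearity and a signed potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best pointwise estimate of positive solutions of $-Lu+Vg(u)=f$ in terms of the Green potentials $h=Gf$ and $G(Vg(h))$, where $V$ may change sign and $g$ is any positive $C^2$ function with $g'\neq0$. The estimate of Grigor'yan and Verbitsky for $g(u)=u^q$ extends to $g$ if and only if $g/|g'|$ is concave. For all other $g$ a correction term is needed, and we compute it exactly. The estimates hold on weighted manifolds and for nonlocal operators.
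\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with nonnegative solutions of the equation
\begin{equation}\label{eq}
-Lu+V(x)g(u)=f
\end{equation}
in a domain $\Omega\subseteq\R^n$. Here $L$ is an elliptic operator in divergence form with smooth coefficients, $f\ge0$ and $V$ are continuous, and $V$ may change sign. Let $G$ be the Dirichlet Green operator of $L$, and assume that $h=Gf$ is positive and finite.

For $g(s)=s^q$, $q\ne0$, Grigor'yan and Verbitsky \cite[Theorem 3.1]{GV1} estimated $u(x)$ by the two numbers $h(x)$ and $G(Vh^q)(x)$. When $q>0$ and $u>0$, their estimates can be combined into the inequality
\begin{equation}\label{clean}
g(h)\int_h^u\frac{ds}{g(s)}\ \ge\ -G\bigl(Vg(h)\bigr).
\end{equation}
When $q<0$ and $u$ vanishes on the boundary, the opposite inequality holds. We determine what replaces (\ref{clean}) for a general positive $g\in C^2(0,\infty)$. Suppose first that $g'>0$, and put
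\begin{gather}
\rho=\frac{g}{|g'|},\qquad
D(t)=\frac{g'(t)^2}{g(t)}\,\sup_{s>0}\int_t^s\frac{\rho'(r)-\rho'(t)}{g(r)}\,dr,\label{D}\\
c(t)=\int_0^\infty\min(t,r)\,D(r)\,dr\in[0,\infty].\notag
\end{gather}
Our results are as follows.

\begin{itemize}
\item[$(i)$] Every positive solution satisfies
\begin{equation}\label{corr}
g(h)\int_h^u\frac{ds}{g(s)}+c(h)\ \ge\ -G\bigl(Vg(h)\bigr)
\end{equation}
wherever the right-hand side is defined.

\item[$(ii)$] Estimate (\ref{corr}) is optimal for every $g$ and for all prescribed values of $u(x)$ and $h(x)$, already for the Laplacian in the unit disc. In particular, if $c\equiv\infty$, then $h(x)$ and $G(Vg(h))(x)$ impose no restriction on how small $u(x)$ can be.

\item[$(iii)$] We have $c\equiv0$ if and only if $\rho$ is concave. This condition is necessary for (\ref{clean}) even if only $V\ge0$, or only $V\le0$, is admitted.

\item[$(iv)$] If $g'<0$, the corresponding statements hold for upper bounds, with the same $c$.
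\end{itemize}

For example, (\ref{clean}) holds for $\sinh s$, $e^s-1$, $s^qe^s$ $(q>0)$ and $s+s^2$, whereas $c\equiv\infty$ for $s+s^3$. We also find the optimal correction under a constraint $h\le T$. It is finite for $s+s^3$ whenever $T<\infty$.

The estimates are proved for differential inequalities on any weighted manifold, and for solutions of integral equations associated with any sub-Markovian resolvent. The second setting includes the fractional Laplacian. For a signed $V$ it is, to our knowledge, new even for $g(s)=s^q$.

We now describe the closest earlier work. The linear case with $V\ge0$ goes back to Hansen and Ma \cite{HM}; see also \cite{GH}. For $q>1$ and $V\le0$, the necessary condition for solvability contained in (\ref{clean}) is due to Kalton and Verbitsky \cite{KV} and, with the sharp constant, to Brezis and Cabr\'e \cite{BC}. The results of \cite{GV1} were carried over to parabolic inequalities in \cite{MPS}.

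In \cite{GV2}, Grigor'yan and Verbitsky considered nonlocal kernels satisfying a weak maximum principle. There $V$ has one sign, a general monotone $g$ is treated for $h=1$, and powers are treated for general $h$. El Mabrouk and Nayli \cite{EN} allowed a general $h$, assuming that $V\ge0$ and that $g$ is nondecreasing with $g(rt)\le Cg(r)g(t)$ for $r\le1$. They obtained
\begin{equation}\label{EN}
h\int_{u/h}^1\frac{dr}{Cg(r)}\le G\bigl(Vg(h)\bigr).
\end{equation}
If $\rho$ is concave, then (\ref{clean}) implies (\ref{EN}), as the substitution $s=rh$ shows. Our theorems do not contain all the results of \cite{GV2} and \cite{EN}. We do not treat kernels with only a weak maximum principle, and for non-concave $\rho$ we do not find the best bound within the smaller class of potentials of one sign.

Here is the idea of the proof. The method of \cite{GV1} combines the change of variable $\int ds/g(s)$ with Doob's transform $u\mapsto u/h$, and so relies on the homogeneity of $g$. We work instead with the function of two variables
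\begin{equation}\label{Phi}
\Phi(s,t)=g(t)\int_t^s\frac{dr}{g(r)}.
\end{equation}
Since $\Phi_s(u,h)\,Vg(u)=Vg(h)$, the chain rule turns (\ref{eq}) into a linear equation for $\Phi(u,h)$. The error terms have the right sign if $\Phi$ is concave. It turns out that $c$ is the least nonnegative function for which $\Phi(s,t)+c(t)$ is concave. To see that nothing is lost, we add to $h$ harmonic polynomials of rapidly growing degrees. In the thin annulus where each of them has its energy, we choose $u$ so that the Hessian of $\Phi$ is as large as possible.

Several ingredients are borrowed. The general scheme is the Bellman function method (see \cite{Vo}), and the imitation of a martingale by widely separated frequencies is in the spirit of Bourgain \cite{Bo}. Lemma \ref{key} is a two-variable relative of the inequalities of Kato and of C\'ordoba and C\'ordoba \cite{CC}. A concavity condition of the same form as ours occurs in the criterion of Hardy, Littlewood and P\'olya for convexity of quasi-arithmetic means \cite[Theorem 106]{HLP}.

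Section \ref{SecW} fixes the setting, and Section \ref{SecMain} contains the statements. The lemmas of Section \ref{SecAux} are used in Sections \ref{SecEst}--\ref{SecChar} to prove the theorems. Examples are collected in Section \ref{SecEx}.

\section{Weighted manifolds and resolvents}\label{SecW}

A weighted manifold is a Riemannian manifold $M$ with a measure $dm=\omega\,dm_0$, where $m_0$ is the Riemannian measure and $\omega>0$ is smooth. Its Laplace operator is $\cL=\omega^{-1}\operatorname{div}(\omega\nabla)$. The operator $L$ of the Introduction is of this form \cite[Section 2]{GV1}.

Let $\Omega\subseteq M$ be a connected open set with a finite minimal Green function, and let $G^\Omega$ be the Green operator. We say that $G^\Omega\varphi(x)$ is \emph{well-defined} if at least one of $G^\Omega\varphi_\pm(x)$ is finite. If $\{\Omega_n\}$ is an exhaustion of $\Omega$ by relatively compact domains with smooth boundaries, then $G^{\Omega_n}\varphi\uparrow G^\Omega\varphi$ for $\varphi\ge0$. For a locally bounded $\varphi\ge0$, the function $G^\Omega\varphi$ is either identically infinite or continuous. In the second case we call it a \emph{potential}. See \cite{G} for this background.

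A \emph{sub-Markovian resolvent} on a measurable space $X$ is a family of kernels $(R_\lambda)_{\lambda>0}$ such that $\lambda R_\lambda1\le1$ and $R_\mu-R_\lambda=(\lambda-\mu)R_\mu R_\lambda$; see \cite[Chapter II]{BH}. Its Green operator is $G=\sup_\lambda R_\lambda$. Letting $\mu\downarrow0$ in $R_\mu=\sum_{k\ge0}(\lambda-\mu)^kR_\lambda^{k+1}$, we obtain
\begin{equation}\label{series}
\lambda G=\sum_{k\ge1}(\lambda R_\lambda)^k .
\end{equation}
A measurable function $w:X\to[0,\infty)$ is \emph{supermedian} if $\lambda R_\lambda w\le w$ for all $\lambda>0$. Nonnegative constants are supermedian, and so is $Gf$ if $f\ge0$ and $Gf<\infty$.

The Dirichlet resolvent $(\lambda-\cL)^{-1}$ in $\Omega_n$ is sub-Markovian, with Green operator $G^{\Omega_n}$. By the maximum principle, every nonnegative superharmonic function in $C(\overline\Omega_n)$ is supermedian for it.

\section{Statements of the main results}\label{SecMain}

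Throughout, $g\in C^2(0,\infty)$, $g>0$, and $g'$ does not vanish. We write $\kappa=\pm1$ for the sign of $g'$, and define $\rho$, $D$, $\Phi$ by (\ref{D}) and (\ref{Phi}). Put
\[
E(t)=g(t)\sup_{s>0}\int_t^s\Bigl(\frac1{\rho(r)}-\frac1{\rho(t)}\Bigr)\frac{dr}{g(r)},\qquad E(\infty)=0 .
\]
The functions $D$ and $E$ are lower semicontinuous, with values in $[0,\infty]$. For $0<T\le\infty$ and $t\in I_T:=(0,T]\cap\R$ set
\begin{equation}\label{cT}
c_T(t)=\int_0^T\min(t,r)\,D(r)\,dr+t\,E(T).
\end{equation}
Thus $c_\infty=c$. Each $c_T$ is either finite everywhere or identically infinite.

We assume that $u\ge0$ if $\kappa=1$, and that $u>0$ if $\kappa=-1$. In the first case $g(0)$ and $\Phi(0,t)\in[-\infty,0)$ are defined as limits. We denote by $\chi_u$ the indicator function of the set $\{g(u)>0\}$.

\begin{theorem}\label{T1}
Let $\Omega$ be a connected open subset of a weighted manifold with a finite Green function, and let $V$ be a locally bounded Borel function in $\Omega$. Let $h$ be a continuous superharmonic function with values in $I_T$, where $0<T\le\infty$ and $c_T<\infty$. Suppose that $u\in C(\Omega)$ satisfies
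\begin{equation}\label{ineq}
\kappa\bigl(-\cL(u-h)+Vg(u)\bigr)\ge0
\end{equation}
in the sense of distributions. Suppose also that there is a potential $P$ such that, for every $\varepsilon>0$,
\begin{equation}\label{bc}
\kappa(h-u)\le P+\varepsilon\quad\text{outside a compact subset of }\Omega .
\end{equation}
Then, with $G=G^\Omega$,
\begin{equation}\label{main}
\kappa\,g(h)\int_h^u\frac{ds}{g(s)}+c_T(h)\ \ge\ -\kappa\,G\bigl(\chi_uVg(h)\bigr)
\end{equation}
at every point where the right-hand side is well-defined.
\end{theorem}

\begin{remark}
If $h=G^\Omega f$ and $\kappa=1$, then (\ref{bc}) holds automatically, with $P=h$. If $\kappa=-1$, it holds when $u$ tends to $0$ at the boundary and at infinity, and also when $u$ is merely dominated by a potential.

If $\kappa=1$ and $\int_0^1ds/g(s)=\infty$, then $\chi_u$ may be omitted. Indeed, if $G(V_+g(h))$ is finite, then (\ref{main}) forces $u>0$. Otherwise $G(V_+g(h))\equiv\infty$, and the estimate without $\chi_u$ is trivial wherever it makes sense.

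For $g(s)=s^q$ we have $\rho(s)=s/|q|$, so that $c_\infty=0$. Moreover,
\[
\Phi(u,h)=h\,\frac{(u/h)^{1-q}-1}{1-q}\quad(q\ne1),\qquad \Phi(u,h)=h\ln\frac uh\quad(q=1).
\]
Solving (\ref{main}) for $u$ gives all the assertions of \cite[Theorems 3.1 and 3.2]{GV1}.
\end{remark}

The next theorem shows that (\ref{main}) cannot be improved, even for smooth solutions of the Dirichlet problem in the unit disc $\D\subset\R^2$.

\begin{theorem}\label{T2}
Let $s>0$ and $0<t<T\le\infty$, and let $G$ be the Green operator of $\Delta$ in $\D$. Consider all $V\in C_c(\D)$ and $u,f\in C^\infty(\overline\D)$ such that $f\ge0$, $h:=Gf<T$,
\[
-\Delta u+Vg(u)=f\ \text{ and }\ u>0\ \text{ in }\D,\qquad u=0\ \text{ on }\partial\D,
\]
$u(0)=s$ and $h(0)=t$. Over this class,
\begin{equation}\label{sup}
\sup\,\bigl[-\kappa\,G(Vg(h))(0)\bigr]=\kappa\,\Phi(s,t)+c_T(t),
\end{equation}
whether $c_T$ is finite or not.
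\end{theorem}

We next characterize the nonlinearities for which no correction is needed.

\begin{theorem}\label{T3}
The following conditions are equivalent.

$(i)$ The function $g/|g'|$ is concave on $(0,\infty)$.

$(ii)$ $c_\infty\equiv0$.

$(iii)$ The inequality $\kappa\Phi(u,h)\ge-\kappa G(Vg(h))$ holds in $\Omega=(-1,1)$ whenever $V\le0$ is continuous, $u\in C^2[-1,1]$ is a positive solution of $-u''+Vg(u)=0$, and $h$ is the affine function with $h(\pm1)=u(\pm1)$.

$(iv)$ The same holds with $V\ge0$ in place of $V\le0$.
\end{theorem}

Our last theorem is a version of Theorem \ref{T1} for integral equations. It requires neither locality nor symmetry.

\begin{theorem}\label{T4}
Let $G$ be the Green operator of a sub-Markovian resolvent on $X$. Let $h$ and $w$ be supermedian, where $h$ takes values in $I_T$ and $c_T<\infty$. Let $u$ and $V$ be real measurable functions such that $G(|V|g(u))<\infty$ and
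\[
u+G(Vg(u))=h+\kappa w\quad\text{in }X.
\]
Then \emph{(\ref{main})} holds at every point where its right-hand side is well-defined.
\end{theorem}

\section{Auxiliary lemmas}\label{SecAux}

For $s,t>0$ and $a\in\R$ put
\[
Q(s,t;a)=\kappa\bigl(\Phi_{ss}a^2+2\Phi_{st}a+\Phi_{tt}\bigr),\qquad S(s,t)=-\kappa(\Phi_s+\Phi_t).
\]

\begin{lemma}\label{L1}
We have $\kappa\Phi_{ss}<0$, $Q(t,t;1)=S(t,t)=0$, and
\begin{equation}\label{maxQ}
\max_{a}Q(s,t;a)=\frac{g'(t)^2}{g(t)}\int_t^s\frac{\rho'(r)-\rho'(t)}{g(r)}\,dr .
\end{equation}
Moreover,
\begin{equation}\label{DE}
D(t)=\sup_{s,a}Q(s,t;a),\qquad E(t)=\sup_sS(s,t).
\end{equation}
\end{lemma}

\begin{proof}
With $I=\int_t^sdr/g(r)$, we have
\begin{gather*}
\Phi_s=\frac{g(t)}{g(s)},\qquad \Phi_t=g'(t)I-1,\\
\Phi_{ss}=-\frac{g(t)g'(s)}{g(s)^2},\qquad \Phi_{st}=\frac{g'(t)}{g(s)},\qquad \Phi_{tt}=g''(t)I-\frac{g'(t)}{g(t)} .
\end{gather*}
The first assertions follow. The maximum of $Q$ in $a$ equals
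\[
\kappa\Bigl(\Phi_{tt}-\frac{\Phi_{st}^2}{\Phi_{ss}}\Bigr)
=\kappa\,\frac{g'(t)^2}{g(t)}\Bigl[\frac{g(t)g''(t)}{g'(t)^2}\,I+\frac1{g'(s)}-\frac1{g'(t)}\Bigr].
\]
Since $gg''/(g')^2=1-\kappa\rho'$ and $(1/g')'=(\kappa\rho'-1)/g$, this is (\ref{maxQ}). Similarly, $g'=\kappa g/\rho$ and $(1/g)'=-\kappa/(\rho g)$ give
\[
S(s,t)=g(t)\int_t^s\Bigl(\frac1{\rho(r)}-\frac1{\rho(t)}\Bigr)\frac{dr}{g(r)} .
\]
This proves (\ref{DE}).
\end{proof}

For the rest of this section assume that $c_T<\infty$, and set
\[
B(s,t)=\kappa\Phi(s,t)+c_T(t),\qquad s>0,\ t\in I_T .
\]

\begin{lemma}\label{L2}
The function $B$ is concave and of class $C^1$. Each of its tangent planes $\ell(s,t)=\alpha s+\beta t+\gamma$ satisfies
\begin{equation}\label{plane}
\kappa\alpha>0,\qquad\alpha+\beta\ge0,\qquad\gamma\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The derivative $c_T'(t)=\int_t^TD(r)\,dr+E(T)$ is locally absolutely continuous, and $c_T''=-D$ a.e. On a line with direction $(a,1)$, the derivative of $B$ is therefore locally absolutely continuous, and the second derivative is $Q-D\le0$ a.e. On a line with direction $(1,0)$ the second derivative is $\kappa\Phi_{ss}<0$. Hence $B$ is concave.

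Clearly $\kappa B_s=g(t)/g(s)>0$. For $t\in I_T$ we have
\[
(\alpha+\beta)t+\gamma\ge B(t,t)=c_T(t)\ge0 .
\]
Letting $t\to0$ gives $\gamma\ge0$. If $T=\infty$, letting $t\to\infty$ gives $\alpha+\beta\ge0$. If $T<\infty$, we use that $B_s+B_t$ is nonincreasing in the direction $(1,1)$, and that it equals $E(T)-S(s,T)\ge0$ at $t=T$.
\end{proof}

For $L\ge1$ let $\mathcal T_L$ be the set of tangent planes of $B$ at the points $(s,t)$ with $g(t)\le Lg(s)$. These planes have $|\alpha|\le L$. Define
\[
B^L(s,t)=\inf_{\ell\in\mathcal T_L}\ell(s,t),\qquad s\in\R,\ t\in I_T .
\]

\begin{lemma}\label{L3}
The function $B^L$ is finite, concave, and $L$-Lipschitz in $s$. It satisfies
\begin{gather}
B^L(s,t)\ge-L\,\bigl(\kappa(t-s)\bigr)_+ ,\label{low}\\
\partial_sB^L(s,t)=\kappa\min\Bigl(\frac{g(t)}{g(s)},L\Bigr)\qquad(s>0).\label{der}
\end{gather}
Furthermore, $\limsup_{L\to\infty}B^L(s,t)\le B(s,t)$ for $s>0$, and also for $s=0$ if $\kappa=1$.
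\end{lemma}

\begin{proof}
For $\ell\in\mathcal T_L$ we have $\ell(s,t)=\ell(t,t)+\alpha(s-t)$, $\ell(t,t)\ge0$ and $0<\kappa\alpha\le L$. This gives (\ref{low}) and the first sentence.

If $g(t)\le Lg(s)$, then $B^L(s,t)=B(s,t)$. If $g(t)>Lg(s)$, let $s^*$ be the point between $s$ and $t$ with $g(t)=Lg(s^*)$. The tangent plane at $(s^*,t)$ shows that $B^L(s,t)\le B(s^*,t)-L|s-s^*|$, and the Lipschitz property gives equality. This proves (\ref{der}), and the last assertion for $s>0$.

If $\kappa=1$, then $B^L$ increases in $s$. Hence $B^L(0,t)\le B(s,t)$ for any fixed $s>0$ and all large $L$. It remains to let $s\to0$.
\end{proof}

The next lemma takes the place of the chain rule and the maximum principle.

\begin{lemma}\label{key}
Let $G$ be the Green operator of a sub-Markovian resolvent. Let $h,w,v$ be supermedian, with $h$ taking values in $I_T$. If $G(|V|g(u))<\infty$ and
\[
u+G(Vg(u))=h+\kappa(w-v),
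\]
then for every $L\ge1$
\begin{equation}\label{keyineq}
B^L(u,h)+Lv\ge-\kappa\,G\bigl(V\min(g(h),Lg(u))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We first show that if $\xi$ is a real measurable function with $G|\xi|<\infty$, and $u=h+G\xi+\kappa(w-v)$ is positive, then
\begin{equation}\label{kato}
B^L(u,h)+Lv\ge G\bigl(\xi\,\partial_sB^L(u,h)\bigr).
\end{equation}
Fix $\lambda>0$ and put $\Pi=\lambda R_\lambda$ and $G_\lambda=G+\lambda^{-1}\mathrm{Id}$. By (\ref{series}),
\[
G_\lambda=\lambda^{-1}\sum_{k\ge0}\Pi^k,\qquad \Pi G_\lambda=G .
\]
Set
\[
u_\lambda=u+\xi/\lambda=h+G_\lambda\xi+\kappa(w-v),\qquad b=B^L(u_\lambda,h)+Lv .
\]
Since $\kappa(h-u_\lambda)\le G_\lambda|\xi|+v$, inequality (\ref{low}) yields $b\ge-LG_\lambda|\xi|$.

For $\ell\in\mathcal T_L$ we have
\[
b\le\ell(u_\lambda,h)+Lv=\bigl[(\alpha+\beta)h+\kappa\alpha w+(L-\kappa\alpha)v+\gamma\bigr]+\alpha G_\lambda\xi .
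\]
By (\ref{plane}), the function in square brackets is supermedian. Applying $\Pi$, we get $\Pi b\le\ell(u,h)+Lv$. Take the infimum over $\ell$ and use the concavity of $B^L$ in $s$. This gives
\[
\Pi b\le B^L(u,h)+Lv\le b-\xi_\lambda/\lambda,\qquad\text{where }\xi_\lambda=\xi\,\partial_s^+B^L(u_\lambda,h)
\]
and $\partial_s^+$ is the right derivative. Note that $|\xi_\lambda|\le L|\xi|$. Iterating, we obtain
\[
b\ge\lambda^{-1}\sum_{k<n}\Pi^k\xi_\lambda+\Pi^nb\ge\lambda^{-1}\sum_{k<n}\Pi^k\xi_\lambda-L\,\Pi^nG_\lambda|\xi| .
\]
The last term is the tail of a convergent series. Therefore $b\ge G\xi_\lambda+\xi_\lambda/\lambda$. As $\lambda\to\infty$, we have $u_\lambda\to u>0$ pointwise, and (\ref{kato}) follows from (\ref{der}) by dominated convergence.

Now take $\xi=-Vg(u)$. If $u>0$, then (\ref{kato}) is (\ref{keyineq}). If $\kappa=1$ and $u$ has zeros, apply (\ref{kato}) to $u+\varepsilon$ and $w+\varepsilon$, with the same $\xi$. As $\varepsilon\to0$,
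\[
g(u)\min\Bigl(\frac{g(h)}{g(u+\varepsilon)},L\Bigr)\to\min(g(h),Lg(u)),
\]
and dominated convergence gives (\ref{keyineq}) again.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T4}}\label{SecEst}

\begin{proof}[Proof of Theorem \ref{T4}]
Apply Lemma \ref{key} with $v=0$ and let $L\to\infty$. We have $\min(g(h),Lg(u))\uparrow\chi_ug(h)$. By monotone convergence, applied to $V_+$ and $V_-$ separately, the right-hand side of (\ref{keyineq}) tends to that of (\ref{main}) wherever the latter is well-defined. By Lemma \ref{L3}, the upper limit of the left-hand side is at most $B(u,h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\{\Omega_n\}$ be an exhaustion as in Section \ref{SecW}. Let $v_n\in C(\overline\Omega_n)$ be the harmonic function with boundary values $(\kappa(h-u))_+$.

Write $P=G^\Omega\varphi$. The function $P-G^{\Omega_n}\varphi$ is harmonic in $\Omega_n$ and equals $P$ on $\partial\Omega_n$. Hence, by (\ref{bc}), for every $\varepsilon>0$ and all large $n$,
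\[
0\le v_n\le\varepsilon+P-G^{\Omega_n}\varphi .
\]
It follows that $v_n\to0$ pointwise.

Since $Vg(u)$ is bounded in $\Omega_n$, the function
\[
w_n=\kappa\bigl(u-h+G^{\Omega_n}(Vg(u))\bigr)+v_n
\]
is continuous in $\overline\Omega_n$. It is superharmonic by (\ref{ineq}) and nonnegative on $\partial\Omega_n$, so $w_n\ge0$. Thus $h$, $w_n$, $v_n$ are supermedian for the Dirichlet resolvent in $\Omega_n$, and
\[
u+G^{\Omega_n}(Vg(u))=h+\kappa(w_n-v_n).
\]
Lemma \ref{key} gives
\[
B^L(u,h)+Lv_n\ge-\kappa\,G^{\Omega_n}\bigl(V\min(g(h),Lg(u))\bigr)\quad\text{in }\Omega_n .
\]
Fix a point at which $G^\Omega(\chi_uVg(h))$ is well-defined. Let first $n\to\infty$ and then $L\to\infty$. Both limits on the right are justified by monotone convergence for $V_\pm$, and Lemma \ref{L3} yields (\ref{main}).
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{SecSharp}

The inequality $\le$ in (\ref{sup}) follows from Theorem \ref{T1}. We prove the opposite one in four steps.

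\subsection*{Step 1. Reduction to an integral functional}
For positive $u,h\in C^\infty(\overline\D)$ put
\begin{gather*}
H[u,h]=\kappa\bigl(\Phi_{ss}|\nabla u|^2+2\Phi_{st}\nabla u\cdot\nabla h+\Phi_{tt}|\nabla h|^2\bigr)-S\,\Delta h,\\
J(u,h)=G\bigl(H[u,h]\bigr)(0),
\end{gather*}
where the coefficients are evaluated at $(u,h)$. By Lemma \ref{L1}, $H[u,h]$ vanishes outside the support of $u-h$. Let $z=e^{-y+i\theta}$ and $d\nu=d\theta/2\pi$. Since $G(0,z)=y/2\pi$, conformal invariance gives
\begin{equation}\label{polar}
J(u,h)=\int_0^\infty\!\!\int y\,H[u,h]\,d\nu(\theta)\,dy,
\end{equation}
where $\nabla$ and $\Delta$ are now taken in the variables $(\theta,y)$.

Call $(u,h)$ an \emph{admissible pair} if $\Delta h\le0$, $u-h$ has compact support in $\D$, $u(0)=s$ and $h(0)=t$. For such a pair put $V=\Delta(u-h)/g(u)\in C_c(\D)$, so that $-\Delta u+Vg(u)=-\Delta h$. By the chain rule,
\[
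\Delta\Phi(u,h)=Vg(h)+\kappa H[u,h].
\]
Since $\Phi(u,h)$ vanishes on the boundary, we obtain
\begin{equation}\label{ident}
-\kappa\,G(Vg(h))(0)=\kappa\Phi(s,t)+J(u,h).
\end{equation}

An admissible pair can be modified to have zero boundary values. Fix a smooth concave nondecreasing function $\vartheta$ on $[0,\infty)$ with $\vartheta(r)=r$ for $r\le\frac12$ and $\vartheta(r)=1$ for $r\ge2$. The function
\begin{equation}\label{Theta}
\Theta(a,b)=a\,\vartheta(b/a),\qquad a>0,\ b\ge0,
\end{equation}
is concave, nondecreasing in each variable, and at most $\min(a,b)$. Hence $\tilde h=\Theta(h,n(1-|z|^2))$ is smooth and superharmonic, vanishes on $\partial\D$, and satisfies $0<\tilde h\le h$ in $\D$. For large $n$ it equals $h$ near $\{0\}\cup\operatorname{supp}(u-h)$. If $h<T$, then $\tilde u=\tilde h+u-h$, $f=-\Delta\tilde h$ and the same $V$ belong to the class of Theorem \ref{T2}, and $Vg(\tilde h)=Vg(h)$.

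It therefore suffices, given a real number $\Lambda<c_T(t)$, to find an admissible pair with $h<T$ and $J(u,h)>\Lambda$.

\subsection*{Step 2. An extremal problem}
Take $0<t_1<t<t_2<T$, a continuous function $D_0<D$ on $[t_1,t_2]$, and a number $E_0<E(t_2)$. Define
\[
\psi(\tau)=\int_{t_1}^{t_2}\bigl(\min(\tau,r)-t_1\bigr)D_0(r)\,dr+E_0(\tau-t_1).
\]
Since $D$ and $E$ are nonnegative and lower semicontinuous, these data can be chosen so that $\psi(t)>\Lambda$. We have $\psi\in C^2[t_1,t_2]$ and
\begin{equation}\label{psi}
\psi(t_1)=0,\qquad D+\psi''>0,\qquad E(t_2)>\psi'(t_2).
\end{equation}
Let $\mathcal A$ be the set of admissible pairs with $t_1<h<t_2$ in $\overline\D$, and put
\[
F(u,h)=J(u,h)+\int\psi\bigl(h(e^{i\theta})\bigr)\,d\nu,\qquad F^*=\sup_{\mathcal A}F .
\]

Fix $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For $R>1$ set $\eta_R(y)=\eta(\ln y/\ln R)$. Then $\eta_R=1$ on $[1/R,R]$, and
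\begin{equation}\label{cut}
\int_0^\infty y\,\eta_R'(y)^2\,dy=\frac1{\ln R}\int(\eta')^2\to0\qquad(R\to\infty).
\end{equation}
Take $h\equiv t$, and let $u=t+(s-t)\eta_R(y)$ for $y\le1$ and $u=s$ for $y\ge1$. This pair lies in $\mathcal A$, and $J(u,h)\to0$ by (\ref{polar}) and (\ref{cut}). Hence
\begin{equation}\label{start}
F^*\ge\psi(t)>\Lambda .
\end{equation}

\subsection*{Step 3. Adding a high frequency}

\begin{lemma}\label{plant}
Let $(u,h)\in\mathcal A$, $s_0>0$ and $a\in\R$. Let $\delta(\theta)$ be a real continuous $2\pi$-periodic function, and let $p(\zeta)$ be either $\operatorname{Re}\zeta$ or $-|\zeta|^2$. For $\zeta\in\overline\D$ put
\[
k_\theta(\zeta)=h(e^{i\theta})+p(\delta(\theta)\zeta),\qquad U_\theta(\zeta)=s_0+a\,p(\delta(\theta)\zeta).
\]
If $t_1<k_\theta<t_2$ and $U_\theta>0$ in $\overline\D$ for all $\theta$, then
\begin{equation}\label{gain}
F^*\ge F(u,h)+\int G\bigl(H[U_\theta,k_\theta]+\Delta\psi(k_\theta)\bigr)(0)\,d\nu(\theta).
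\end{equation}
\end{lemma}

\begin{proof}
The hypotheses are stable, and the right-hand side is continuous, under small uniform perturbations of $\delta$. So we may assume that $\delta(\theta)=\sum_{|j|\le n}\delta_je^{ij\theta}$. Put $\tilde\delta(z)=\sum\delta_jz^j$. Writing $\zeta=e^{-Y+i\phi}$, set
\[
U_{\theta,R}=k_\theta+\eta_R(Y)(U_\theta-k_\theta)>0 .
\]
Fix $R$. For $N>n$ and $z=e^{-y+i\theta}$ define
\[
h_N(z)=h(z)+p\bigl(z^N\tilde\delta(z)\bigr),\qquad
u_N(z)=h_N(z)+(u-h)(z)+(U_{\theta,R}-k_\theta)(z^N).
\]
The last term is supported in the annulus $A_N=\{R^{-2}\le Ny\le R^2\}$, which is disjoint from $\operatorname{supp}(u-h)$ for large $N$.

We check that $(u_N,h_N)\in\mathcal A$ for large $N$. Since $z^N\tilde\delta(z)$ is a holomorphic polynomial vanishing at $0$, we have $\Delta h_N\le0$, $h_N(0)=t$ and $u_N(0)=s$. Next,
\[
h_N(z)-h(z)-p(\delta(\theta)z^N)\to0\quad\text{uniformly}.
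\]
Thus $h_N(z)$ is close to $k_\theta(z^N)$ in a thin fixed neighborhood of $\partial\D$, and close to $h(z)$ in the rest of the disc. Hence $t_1<h_N<t_2$. Finally, $u_N$ is close to $u$ on $\operatorname{supp}(u-h)$, is close to $U_{\theta,R}(z^N)$ on $A_N$, and equals $h_N$ elsewhere. So $u_N>0$.

Only $\operatorname{supp}(u-h)$ and $A_N$ contribute to $J(u_N,h_N)$. On the first set $(u_N,h_N)\to(u,h)$ in $C^2$, so its contribution tends to $J(u,h)$.

On $A_N$ put $Y=Ny$ and $\phi=N\theta$. Consider the functions $u_N,h_N$, their gradients in $(\theta,y)$ divided by $N$, and $\Delta h_N/N^2$. They differ by $O(1/N)$ from $U_{\theta,R},k_\theta$, their gradients in $(\phi,Y)$, and $\Delta k_\theta$, respectively. By (\ref{polar}), the contribution of $A_N$ is
\[
\int_{R^{-2}}^{R^2}\!\int Y\,H[U_{\theta,R},k_\theta](N\theta,Y)\,d\nu(\theta)\,dY+o(1).
\]
For any continuous function $A$ on the two-dimensional torus,
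\[
\int A(\theta,N\theta)\,d\nu(\theta)\to\iint A(\theta,\phi)\,d\nu(\theta)\,d\nu(\phi),
\]
as one sees by checking exponentials. Apply this to the last integral and to $\psi(h_N(e^{i\theta}))=\psi(k_\theta(e^{iN\theta}))$. We obtain
\begin{equation}\label{gainR}
F^*\ge J(u,h)+\int\Bigl[J(U_{\theta,R},k_\theta)+\int\psi\bigl(k_\theta(e^{i\phi})\bigr)\,d\nu(\phi)\Bigr]d\nu(\theta).
\end{equation}

Now let $R\to\infty$. The values of $(U_{\theta,R},k_\theta)$ stay in a fixed compact subset of $(0,\infty)^2$. Hence, in the variables $(\phi,Y)$,
\[
|H[U_{\theta,R},k_\theta]|\le C\bigl(\eta_R'(Y)^2+e^{-2Y}\bigr),\qquad |H[U_\theta,k_\theta]|\le Ce^{-2Y},
\]
with $C$ independent of $R$ and $\theta$. Also $U_{\theta,R}=U_\theta$ for $1/R\le Y\le R$. By (\ref{polar}) and (\ref{cut}), $J(U_{\theta,R},k_\theta)\to J(U_\theta,k_\theta)$ uniformly in $\theta$. By Green's formula, the inner integral in (\ref{gainR}) equals $\psi(h(e^{i\theta}))+G(\Delta\psi(k_\theta))(0)$. This proves (\ref{gain}).
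\end{proof}

\subsection*{Step 4. Conclusion}
We claim that for every $\tau_0\in(t_1,t_2]$ there is a continuous function $\Gamma\ge0$ on $[t_1,t_2]$ such that $\Gamma(\tau_0)>0$ and
\begin{equation}\label{Gamma}
F^*\ge F(u,h)+\int\Gamma\bigl(h(e^{i\theta})\bigr)\,d\nu\qquad\text{for all }(u,h)\in\mathcal A .
\end{equation}
We apply Lemma \ref{plant} with $\delta(\theta)=\delta_0(h(e^{i\theta}))$. Here $\delta_0\ge0$ is a small continuous function on $[t_1,t_2]$, supported near $\tau_0$, with $\delta_0(\tau_0)>0$. Below, derivatives are taken in the Euclidean variable $\zeta$.

If $\tau_0<t_2$, then by (\ref{DE}) and (\ref{psi}) there are $s_0$, $a$ and $\mu>0$ such that $Q(s_0,\tau_0;a)+\psi''(\tau_0)>2\mu$. For $p(\zeta)=\operatorname{Re}\zeta$,
\[
H[U_\theta,k_\theta]+\Delta\psi(k_\theta)=\delta^2\bigl(Q(U_\theta,k_\theta;a)+\psi''(k_\theta)\bigr).
\]
If $\tau_0=t_2$, choose $s_0$ and $\mu>0$ such that $S(s_0,t_2)-\psi'(t_2)>2\mu$. For $p(\zeta)=-|\zeta|^2$ and $a=1$,
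\begin{align*}
H[U_\theta,k_\theta]+\Delta\psi(k_\theta)
={}&4\delta^2\bigl(S(U_\theta,k_\theta)-\psi'(k_\theta)\bigr)\\
&+4\delta^4|\zeta|^2\bigl(Q(U_\theta,k_\theta;1)+\psi''(k_\theta)\bigr).
\end{align*}
In both cases, take the size and the support of $\delta_0$ small enough, independently of $(u,h)$. Then the hypotheses of Lemma \ref{plant} hold, and the displayed expression is at least $\mu\delta^2$. Since $G1(0)=\frac14$, we obtain (\ref{Gamma}) with $\Gamma=\mu\delta_0^2/4$.

If $F^*=\infty$, then $J$ is unbounded above on $\mathcal A$, because $\psi$ is bounded, and we are done. Otherwise choose $(u_j,h_j)\in\mathcal A$ with $F(u_j,h_j)\to F^*$. By (\ref{Gamma}),
\[
\int\Gamma\bigl(h_j(e^{i\theta})\bigr)\,d\nu\to0
\]
for each function $\Gamma$ constructed above. For any $\varepsilon>0$, a finite sum of these functions is positive on $[t_1+\varepsilon,t_2]$. Hence $h_j(e^{i\theta})\to t_1$ in measure. Since $\psi(t_1)=0$, it follows that $J(u_j,h_j)\to F^*$, and $F^*>\Lambda$ by (\ref{start}). Theorem \ref{T2} is proved.\qed

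\begin{remark}
The assumption $g'\ne0$ excludes nothing of interest. The proof of the inequality $\ge$ in (\ref{sup}) works for any positive $g\in C^2(0,\infty)$ and either sign $\kappa$, if $D$ and $E$ are defined by (\ref{DE}). If $\kappa g'(s_0)<0$ for some $s_0$, then $D\equiv\infty$. If $g'(s_0)=0$, then $D=\infty$ on the open set $\{g'\ne0\}$. So if $g$ is not constant and $\kappa g'>0$ fails somewhere, the supremum in (\ref{sup}) with $T=\infty$ is infinite.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{SecChar}

If $\rho'$ is nonincreasing, then the integral in (\ref{D}) is nonpositive for all $s$ and $t$. Hence $(i)$ implies $(ii)$. By Theorem \ref{T1}, $(ii)$ implies $(iii)$ and $(iv)$.

Suppose that $(i)$ fails, so that $\rho'(r_1)<\rho'(r_2)$ for some $r_1<r_2$. To disprove $(iii)$, let $s=r_2$, and let $t$ be the last point of $[r_1,r_2]$ where $\rho'=\rho'(r_1)$. To disprove $(iv)$, let $s=r_1$, and let $t$ be the first point of $[r_1,r_2]$ where $\rho'=\rho'(r_2)$. In both cases the integral in (\ref{maxQ}) is positive, so $Q(s,t;a)>0$ for some $a$.

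Put $h=t+\delta x$ and $U=s+a\delta x$. Choose $\delta>0$ so small that $h$, $U$, $Q(U,h;a)$ and $b:=|U-h|$ are positive on $[-1,1]$. Then $b$ is affine. With $\Theta$ from (\ref{Theta}), set
\[
w_n=\Theta\bigl(b,n(1-x^2)\bigr).
\]
These functions are smooth and concave, $0\le w_n\le b$, and $w_n(\pm1)=0$. Moreover, $|w_n'|\le Cn$, and $w_n=b$ where $1-|x|\ge C/n$. Therefore $w_n'-b'$ is bounded in $L^2((1-|x|)\,dx)$ and tends weakly to $0$ in this space. By Mazur's lemma, there are finite convex combinations $\tilde w_n$ of $\{w_j\}_{j\ge n}$ such that $\tilde w_n'\to b'$ strongly.

Put
\[
u_n=h+\operatorname{sign}(s-t)\,\tilde w_n,\qquad V_n=u_n''/g(u_n).
\]
Then $V_n\le0$ if $s>t$, and $V_n\ge0$ if $s<t$. The function $u_n$ lies between $h$ and $U$, and on any compact subset of $(-1,1)$ it equals $U$ for large $n$. Identity (\ref{ident}) holds on the interval with the same proof, and there $G(0,x)=\frac12(1-|x|)$. Consequently,
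\begin{align*}
-\kappa\,G(V_ng(h))(0)-\kappa\Phi(u_n(0),h(0))
&=\frac12\int_{-1}^1(1-|x|)\,H[u_n,h]\,dx\\
&\to\frac{\delta^2}2\int_{-1}^1(1-|x|)\,Q(U,h;a)\,dx>0 .
\end{align*}
Thus both $(iii)$ and $(iv)$ fail.\qed

\section{Examples}\label{SecEx}

\noindent\textbf{Example 1.} Concavity of $\rho$ is preserved when $g$ is raised to a nonzero real power. It is also preserved when two functions $g_1,g_2$ with the same $\kappa$ are multiplied, because then $\rho=\rho_1\rho_2/(\rho_1+\rho_2)$. The functions
\[
s,\qquad 1+s,\qquad e^{s^\alpha}\ (0<\alpha\le1),\qquad e^s-1,\qquad\sinh s
\]
have $\rho=s$, $1+s$, $s^{1-\alpha}/\alpha$, $1-e^{-s}$, $\tanh s$, respectively. Hence (\ref{clean}) holds for all products of their positive powers, and the opposite inequality holds for the reciprocals of these products.

For instance, let $u\ge0$ satisfy $-\cL u+V\sinh u\ge f$, where $f\ge0$ is continuous and $0<h=Gf<\infty$. Then
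\[
\tanh\frac u2\ \ge\ \tanh\frac h2\,\exp\Bigl(-\frac{G(V\sinh h)}{\sinh h}\Bigr),
\]
provided $G(V\sinh h)$ is well-defined. In particular, such a $u$ can exist only if
\[
-G(V\sinh h)<\sinh h\,\ln\coth\frac h2 .
\]

\medskip\noindent\textbf{Example 2.} Let $g(s)=s^p+s^q$ with $1\le p<q$, and put $\sigma=q-p$. Then
\[
\rho(t)=\frac tq+\Bigl(1-\frac pq\Bigr)\frac{t}{p+qt^\sigma},\qquad
\rho'(t)=\frac1q+\Bigl(1-\frac pq\Bigr)\frac{p-q(\sigma-1)t^\sigma}{(p+qt^\sigma)^2}.
\]
If $\sigma\le1$, then $\rho'$ is decreasing, and (\ref{clean}) holds.

Let $\sigma>1$. Then $\rho'$ decreases from $1/p$, takes the value $1/q$ at a point $t_*$, reaches its minimum at a point $t_0>t_*$, and afterwards increases to $1/q$. Taking $s=t_0$ in (\ref{D}), we see that $D(t)\ge\mathrm{const}\cdot t^{q-2}$ for large $t$. Hence $c_\infty\equiv\infty$. By Theorem \ref{T2}, there is no lower bound for $u(x)$ in terms of $h(x)$ and $G(Vg(h))(x)$ alone, although such bounds hold for $s^p$ and for $s^q$.

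For bounded $h$ an estimate does hold. The shape of $\rho'$ shows that $D=0$ on $(0,t_*]$, and that for $t>t_*$
\[
D(t)\le C\,\frac{g'(t)^2}{g(t)}\int_{t_*}^\infty\frac{dr}{g(r)} .
\]
Also $E(T)<\infty$, because $t/q\le\rho(t)\le t/p$ and $1/g$ is integrable at infinity. Thus $c_T<\infty$ for every finite $T$. For $g(s)=s+s^3$, the function $\rho$ is increasing, so $E=0$, and $t_*=1/\sqrt3$. In this case (\ref{clean}) holds whenever $h\le1/\sqrt3$.

\medskip\noindent\textbf{Example 3.} The correction $c_\infty$ can be finite and nonzero. Choose a positive $\rho\in C^1(0,\infty)$ whose derivative is not monotone, equals its maximum near $0$, and equals its minimum near $\infty$. Let $g(s)=\exp\int_1^sdr/\rho(r)$. By (\ref{D}), $D$ is bounded and has compact support in $(0,\infty)$, so $c_\infty<\infty$. By Theorem \ref{T3}, $c_\infty>0$.

\medskip\noindent\textbf{Example 4.} Let $G$ be the Green operator of $(-\Delta)^{\alpha/2}$, $0<\alpha<2$, in an open set $\Omega\subseteq\R^n$ with zero exterior condition. It is the Green operator of the resolvent of the killed stable process. Let $f\ge0$ and $0<h=Gf<\infty$. Let $u>0$ solve
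\[
(-\Delta)^{\alpha/2}u+Vu^q=f
\]
in the sense that $G(|V|u^q)<\infty$ and $u+G(Vu^q)=h$. For $q>1$, Theorem \ref{T4} gives
\[
-(q-1)G(Vh^q)<h,\qquad u\ge h\Bigl[1+(q-1)\frac{G(Vh^q)}h\Bigr]^{-\frac1{q-1}},
\]
wherever $G(Vh^q)$ is well-defined. In \cite{GV2} this was proved for $V\le0$; here $V$ may change sign. The estimates of \cite{GV1} for the other values of $q\neq0$ carry over in the same way.

\end{document}
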